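\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Num}{\mathit{Num}}
\newcommand{\idx}{\mathit{index}}
\newcommand{\ask}{\mathit{ask}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\init}{\mathit{init}}
\newcommand{\last}{\mathit{last}}
\newcommand{\plt}{\mathrm{PolylogTime}}
\newcommand{\pls}{\mathrm{PolylogSpace}}
\newcommand{\ILI}{\mathrm{IL(IFP)}}
\newcommand{\ILP}{\mathrm{IL(PFP)}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\enc}{\mathrm{bin}}
\newcommand{\ttp}{\mathtt{p}}
\newcommand{\tts}{\mathtt{s}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\tty}{\mathtt{y}}
\newcommand{\ttz}{\mathtt{z}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof that Index Logic Captures Deterministic
Polylogarithmic Time and Space}
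\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrarotti, Gonz\'alez, Turull Torres, Van den Bussche and Virtema
proved that, over finite ordered structures, index logic captures
deterministic polylogarithmic time ($\plt$), and that its partial fixed
point variant captures polylogarithmic space ($\pls$). We give a simpler
proof of both theorems, for arbitrary vocabularies. Our fixed point for
$\plt$ stores only the yes/no answers that a machine has received about
its input. The next question is recomputed from these answers. Both
theorems then follow from one lemma: a polynomial-time operation on the
numeric sort that asks a single question about the input is definable.
The only tool from logic is the Immerman--Vardi theorem, and we include
a proof of the form that we use.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A logic \emph{captures} a complexity class if its sentences define
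exactly the properties of finite structures that lie in the class.
Descriptive complexity grew out of results of this kind. Existential
second-order logic captures NP~\cite{fagin}, and fixed point logic
captures P over ordered structures~\cite{immerman,vardi}. The second
result is known as the Immerman--Vardi theorem.

This paper concerns the analogue of that theorem for machines that run
in time $(\log n)^{O(1)}$ and have random access to their input.
Ferrarotti, Gonz\'alez, Turull Torres, Van den Bussche and
Virtema~\cite{conf,journal} introduced \emph{index logic} to describe
such computations. It has fixed points over a small numeric sort, whose
elements are the $\lceil\log n\rceil$ bit positions of an address. A
domain element can be quantified only by defining the bits of its
address. Their main theorem says that index logic captures $\plt$ over
ordered structures. They also show that partial fixed points yield
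$\pls$.

The substantial direction is the passage from a machine to a sentence.
In~\cite{journal}, the run of a multitape machine with direct access to
the structure is described by a simultaneous fixed point, with one
relation for each state and four for each tape. Different kinds of tape
need different formulae. The tapes that hold function values need a bit
predicate, which is defined by a further simultaneous fixed point.
Finally, simultaneous fixed points must be reduced to ordinary ones.

We avoid this construction by separating computation from access to the
input. A deterministic machine learns about its input through a series
of yes/no questions. Given the answers so far, its next question can be
found by running it again from the start. This takes time polynomial in
$\log n$ and does not involve the input structure, so the next question
is definable on the numeric sort by the Immerman--Vardi theorem. A block
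of index quantifiers obtains the answer. Since the list of answers only
grows, it is an inflationary fixed point as it stands. For space, we
apply the same definability lemma to the map that takes a configuration
to its successor.

We thus need neither simultaneous fixed points nor a bit predicate, and
we write no formulae for address-tapes, value-tapes or constant-tapes. A
Turing machine is described in logic only inside the Immerman--Vardi
theorem, where it is an ordinary one-tape machine with no access to the
structure. The proof in~\cite{journal} also uses that theorem on the
numeric sort, in addition to its own simulation. The appendix gives the
short textbook argument, so that our proof is self-contained.

\paragraph{Related work}
The closest work is~\cite{conf,journal}. Later papers on polylogarithmic
classes~\cite{hierarchies,completeness} quote the characterization, and
we know of no other proof of it. We assume no result
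of~\cite{journal}, but we retain some of its ideas. Our evaluation of
formulae is the same routine induction. Lemma~\ref{models} uses the
address arithmetic of their Theorem~1, and it lets the machine perform
the binary search that underlies their bit predicate.

The other ingredients are familiar from complexity theory. The
correspondence between polylogarithmic computation on a long input and
polynomial computation with an oracle is a standard tool in the study of
relativization~\cite{bcs,vereshchagin}. Representing an oracle
computation by its sequence of answers is also standard; see, for
instance, Krentel~\cite{krentel}. Makowsky and Pnueli~\cite{mp} capture
oracle classes by adding generalized quantifiers to a logic, and index
quantifiers play a similar role here. Our contribution is the use of
these ideas to reduce both capturing theorems to Lemma~\ref{one}.

\section{Preliminaries}

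Fix a finite vocabulary $\sigma$ of relation and function symbols.
Constants are function symbols of arity $0$. A \emph{structure} $\mA$ is
a finite ordered $\sigma$-structure, with domain $\{0,\dots,n-1\}$ and
the natural order. We put
\[
\ell=\lceil\log_2 n\rceil,\qquad \Num=\{0,\dots,\ell-1\}.
\]
From now on, \emph{polynomial} means bounded by a polynomial in $\ell$.

Reading tuples in base $\ell$, we identify $\Num^k$ with
$\{0,\dots,\ell^k-1\}$, and we write $\last$ for its greatest element.
Algorithms receive and return a relation $X\subseteq\Num^k$ as its
characteristic string, of length $\ell^k$. The order and successor on
$\Num^k$, the tuple $\last$, and each fixed number $c<\ell$ are
first-order definable from the order on $\Num$. We use them in formulae
as abbreviations.

\section{Deterministic polylogarithmic time and space}

Two deterministic multitape machine models are used in~\cite{journal}.

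A \emph{random-access Turing machine} receives the string $\enc(\mA)$,
which concatenates the tables of the symbols of $\sigma$. An $e$-ary
relation contributes $n^e$ bits, in the lexicographic order of tuples.
An $e$-ary function contributes $\ell$ such tables, one for each bit of
its value. At each step the machine sees the input bit whose position is
written in binary on its address-tape, or an end-marker if there is no
such position. If $\sigma$ has no symbol of positive arity, we append
$n$ zeros to $\enc(\mA)$.\footnote{Some convention that reveals $n$ is
necessary in this case. Otherwise the structures of sizes $3$ and $4$
with all constants $0$ have the same encoding, although index logic
distinguishes them. Direct-access machines need no such convention.}
The length $\hat n$ of $\enc(\mA)$ is then a strictly increasing,
polynomially bounded function of $n$, with $\hat n\geq n$. In
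particular, $\log\hat n=\Theta(\ell)$.

A \emph{direct-access Turing machine} receives $n$ and the constants in
binary on read-only tapes. For every other symbol of $\sigma$, it has
address-tapes on which to write arguments. It is told whether the
relation holds of these arguments, or is given the value of the function
on a read-only tape. Arguments outside the domain produce a default
response.

A class of structures is in $\plt$ if it is decided by such a machine in
time polynomial in $\ell$. It is in $\pls$ if it is decided in space
polynomial in $\ell$, where we count the cells visited on all tapes
except the one holding $\enc(\mA)$. Machines are required to halt, and
to be correct, on all structures. The next section shows that the choice
of model does not matter.

\section{Oracle Turing machines}

We first reduce all access to the input to yes/no questions. Let
$r\geq 0$ bound the arities in $\sigma$. Let
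$\alpha_0,\dots,\alpha_{m-1}$ list the formulae
\[
\mathit{true},\qquad R(x_1,\dots,x_e),\qquad x_0\leq f(x_1,\dots,x_e),
\]
where $\alpha_0$ is $\mathit{true}$, the symbols $R$ and $f$ range over
$\sigma$, and $e$ is the arity of the symbol concerned.

\begin{definition}
A \emph{question} is a tuple $(i,a_0,\dots,a_r)$ of natural numbers with
$i<m$ and $a_0,\dots,a_r<2^\ell$. Its \emph{answer} in $\mA$ is $1$ if
$a_0,\dots,a_r<n$ and $\mA\models\alpha_i(a_0,\dots,a_r)$, and is $0$
otherwise. An \emph{oracle machine} is an ordinary deterministic Turing
machine with input $1^\ell$ and an oracle that answers questions.
\end{definition}

The question tape counts towards the space used. A malformed question is
read as $(0,\dots,0)$.

\begin{lemma}\label{models}
Random-access, direct-access and oracle machines decide the same classes
of structures in polynomial time. The same holds for polynomial space.
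\end{lemma}

\begin{proof}
Consider three \emph{basic operations}: finding $n$, testing
$R(\bar a)$, and finding $f(\bar a)$, for a given tuple $\bar a$ of
domain elements in binary. Each model performs them in polynomial time.
\begin{itemize}
\item In a direct-access machine they are built in.
\item An oracle machine tests $R(\bar a)$ with one question. It finds
$n-1$ and $f(\bar a)$ by binary search, as the greatest $a_0$ for which
$\alpha_0$, respectively $x_0\leq f(\bar a)$, gets the answer $1$.
Unused arguments are set to $0$.
\item A random-access machine finds $\hat n$ by doubling and binary
search for the end-marker. It finds $n$ from $\hat n$ by a second binary
search. It can then compute the position of any table entry by addition
and multiplication.
\end{itemize}
Conversely, whatever a machine of any of these models is given
initially, or sees of its input in one step, can be computed with a
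constant number of basic operations and binary arithmetic. This is
immediate for direct access and for questions. For random access, compare
the address with the boundaries of the tables, which are computable from
$n$. If it falls in a table, write its offset in base $n$ to obtain the
tuple concerned.

Hence each model simulates one step of a polynomial-space machine of any
other model in polynomial time, using scratch space that can be reused.
Both claims follow.
\end{proof}

\section{Index logic}

We recall the logic of~\cite{journal}. Variables $x,x_0,x_1,\dots$ of
sort $\mathbf v$ range over the domain, and terms $t,t_1,\dots$ are built
from them with the function symbols of $\sigma$. Variables
$\tty,\ttz,\dots$ of sort $\mathbf n$ range over $\Num$. Relation
variables range over relations on $\Num$.

\begin{definition}
\emph{Index logic}, $\ILI$, has the formulae
\begin{align*}
\varphi::={}& t_1\leq t_2 \mid \tty\leq\ttz \mid R(t_1,\dots,t_e)
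 \mid X(\bar\tty) \mid \neg\varphi \mid \varphi\wedge\varphi
 \mid \exists\ttz\,\varphi
 \mid [\mathrm{IFP}_{\bar\tty,X}\,\varphi]\bar\ttz \mid{}\\
& t=\idx\{\ttz:\varphi\} \mid
 \exists x\,(x=\idx\{\ttz:\beta\}\wedge\varphi),
\end{align*}
where $\beta$ is a formula in which $x$ is not free, and the lengths of
$\bar\tty$ and $\bar\ttz$ equal the arity of $X$.
\end{definition}

The expression $\idx\{\ttz:\beta\}$ denotes the sum of $2^j$ over the
$j\in\Num$ that satisfy $\beta$. If this sum is at least $n$, it equals
no domain element. A formula $\varphi(X,\bar\tty)$ \emph{defines} the
operator $G(X)=\{\bar\tty:\varphi(X,\bar\tty)\}$, any other free
variables being held fixed. The formula
$[\mathrm{IFP}_{\bar\tty,X}\,\varphi]\bar\ttz$ says that $\bar\ttz$ lies
in one of the stages $S^0=\emptyset$, $S^{j+1}=S^j\cup G(S^j)$. The
remaining constructs have their usual meaning. Only free variables need
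values, so sentences also make sense when $n=1$ and $\Num$ is empty.

We use the Immerman--Vardi theorem in the following form, which is
proved in the appendix.

\begin{fact}[\cite{immerman,vardi}]\label{iv}
Fix $k\geq1$. Suppose that a polynomial-time algorithm without an oracle
maps each $X\subseteq\Num^k$ to some $F(X)\subseteq\Num^k$, for all
sufficiently large $\ell$. Then a formula $\varphi_F(X,\bar\tty)$ of
$\ILI$, with no terms of sort $\mathbf v$, defines $F$ for all
sufficiently large $\ell$.
\end{fact}

\subsection{Asking one question}\label{asking}

For $i<m$ and formulae $\beta_0(\ttz),\dots,\beta_r(\ttz)$ with no terms
of sort $\mathbf v$, let $\ask_i(\beta_0,\dots,\beta_r)$ be the formula
\[
\exists x_0\bigl(x_0=\idx\{\ttz:\beta_0\}\wedge\cdots\wedge
\exists x_r\bigl(x_r=\idx\{\ttz:\beta_r\}\wedge\alpha_i\bigr)\cdots\bigr).
\]
Put $a_h=\idx\{\ttz:\beta_h\}$. The only possible value of $x_h$ is
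$a_h$, and there is none if $a_h\geq n$. So the formula holds exactly
when the question $(i,a_0,\dots,a_r)$ has answer~$1$.

It follows that each single structure is definable without fixed points.
Indeed, it is determined by $\ell$ and by the answers to its finitely
many questions. A numeric first-order sentence fixes $\ell$. Each answer
is stated by some $\ask_i$ or its negation, with every $\beta_h$ a
possibly empty disjunction of equations $\ttz=j$. We can therefore
correct a sentence on finitely many structures, and \emph{it suffices to
define a class on all sufficiently large structures}.

\begin{lemma}\label{one}
Fix $k\geq2$. Suppose that an algorithm, given $X\subseteq\Num^k$ with
$\ell$ sufficiently large, asks at most one question and, whatever the
answer, returns a subset of $\Num^k$ in polynomial time. Let $G_\mA(X)$
be its output when the question is answered in $\mA$. Then a formula
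$\gamma(X,\bar\tty)$ of $\ILI$ defines $G_\mA$ in all sufficiently large
structures $\mA$.
\end{lemma}

\begin{proof}
By adding a dummy question, we may assume that exactly one question
$(i,a_0,\dots,a_r)$ is asked. For $\ell\geq\max(m,r+2)$, encode it as the
$k$-ary relation
\[
Q(X)=\{(\bar0,h,j): h\leq r\text{ and bit $j$ of $a_h$ is }1\}
\cup\{(\bar0,r+1,i)\},
\]
where $\bar0$ consists of $k-2$ zeros. For $b\in\{0,1\}$, let $F_b(X)$ be
the output when the answer is taken to be $b$. The maps $Q$, $F_0$ and
$F_1$ are computable in polynomial time without an oracle, so
Fact~\ref{iv} applies to them. Put
$\beta_h(\ttz):=\varphi_Q(X,\bar0,h,\ttz)$ and
\begin{align*}
\yes(X)&:=\bigvee_{i<m}\bigl(\varphi_Q(X,\bar0,r+1,i)\wedge
 \ask_i(\beta_0,\dots,\beta_r)\bigr),\\
\gamma(X,\bar\tty)&:=\bigl(\yes(X)\wedge\varphi_{F_1}(X,\bar\tty)\bigr)
 \vee\bigl(\neg\yes(X)\wedge\varphi_{F_0}(X,\bar\tty)\bigr).
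\end{align*}
Then $\yes(X)$ holds exactly when the question asked on input $X$ has
answer $1$ in $\mA$. Hence $\gamma$ defines $G_\mA$.
\end{proof}

\subsection{The capturing theorem for $\plt$}

\begin{theorem}[{\cite[Theorem~2]{journal}}]\label{time}
A class of finite ordered $\sigma$-structures is definable by a sentence
of $\ILI$ if and only if it is in $\plt$.
\end{theorem}

\begin{proof}${}$
\paragraph{From sentences to machines}
We show by induction that a direct-access machine can evaluate any fixed
formula in polynomial time, given the values of its free variables. These
values have polynomial length. Terms, comparisons and relational atoms
need only a fixed number of basic operations, comparisons and table
look-ups. Every other construct needs polynomial bookkeeping and
polynomially many evaluations of its immediate subformulae:
\begin{itemize}
\item at most two for $\neg$ and $\wedge$;
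\item at most $\ell$ for $\exists\ttz\,\varphi$ and for
$t=\idx\{\ttz:\varphi\}$;
\item at most $\ell+1$ for
$\exists x\,(x=\idx\{\ttz:\beta\}\wedge\varphi)$, since we compute the
index and, if it is less than $n$, evaluate $\varphi$ there;
\item at most $\ell^{2k}$ for a $k$-ary inflationary fixed point, since
it is reached within $\ell^k$ stages, each of which tests $\ell^k$
tuples.
\end{itemize}
A product of polynomials is a polynomial, so the induction goes through.

\paragraph{From machines to sentences}
By Lemma~\ref{models}, a class in $\plt$ is decided by an oracle machine
$M$ within $p(\ell)$ steps, for some polynomial $p$. Choose $k\geq2$ such
that $2p(\ell)<\ell^k$ for all sufficiently large $\ell$. Number the
questions of a run $0,1,2,\dots$. We record that question $j$ received
the answer $b$ by the element $2j+b$ of $\Num^k$. For $j<p(\ell)$ this
element is less than $\last$, which we reserve to signal acceptance.

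Consider the following algorithm. Given $X\subseteq\Num^k$ with $s$
elements, run $M$ on $1^\ell$ for at most $p(\ell)$ steps. Answer each
question $j<s$ without the oracle, giving $1$ if $2j+1\in X$ and $0$
otherwise.
\begin{itemize}
\item If $M$ asks question $s$, obtain its answer $b$ from the oracle,
stop the simulation, and return $\{2s+b\}$.
\item If $M$ accepts without asking question $s$, return $\{\last\}$.
\item In all other cases, return $\emptyset$.
\end{itemize}
This takes polynomial time and at most one question, so Lemma~\ref{one}
gives a formula $\gamma$ that defines the resulting operator $G_\mA$. We
claim that a sufficiently large structure $\mA$ satisfies
\[
[\mathrm{IFP}_{\bar\tty,X}\,\gamma]\,\last
\]
if and only if $M$ accepts $\mA$.

Let $b_0,\dots,b_{q-1}$ be the answers in the run of $M$ on $\mA$. For
$s\leq q$, put
\[
X_s=\{2j+b_j: j<s\}.
\]
This set has $s$ elements, and on input $X_s$ the algorithm gives the
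true answers to the first $s$ questions. Since $M$ is deterministic, the
simulation follows the true run. Thus $G_\mA(X_s)=\{2s+b_s\}$ for $s<q$,
and by induction stage $s$ of the fixed point is $X_s$ for every
$s\leq q$. On input $X_q$ the whole run is reproduced. If $M$ accepts,
the next stage contains $\last$. If $M$ rejects, then
$G_\mA(X_q)=\emptyset$, so the fixed point is $X_q$, which does not
contain $\last$. This proves the claim. The finitely many remaining
structures are handled as in Section~\ref{asking}.
\end{proof}

\section{Index logic with partial fixed points}

The logic $\ILP$ has the operator $\mathrm{PFP}$ in place of
$\mathrm{IFP}$. Its stages are $S^0=\emptyset$ and $S^{j+1}=G(S^j)$. The
partial fixed point is the eventual value of this sequence if the
sequence becomes constant, and is $\emptyset$ otherwise. The formulae
\[
[\mathrm{IFP}_{\bar\tty,X}\,\varphi]\bar\ttz\qquad\text{and}\qquad
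[\mathrm{PFP}_{\bar\tty,X}\,(X(\bar\tty)\vee\varphi)]\bar\ttz
\]
are equivalent, so Lemma~\ref{one} also holds for $\ILP$.

\begin{theorem}[{\cite[Theorem~5]{journal}}]\label{space}
A class of finite ordered $\sigma$-structures is definable by a sentence
of $\ILP$ if and only if it is in $\pls$.
\end{theorem}

\begin{proof}
To evaluate a formula, proceed as in Theorem~\ref{time} and reuse space
between evaluations of subformulae. The only new case is a $k$-ary
partial fixed point. There are $2^{\ell^k}$ relations of arity $k$, so
if the stages become constant, they do so by stage $2^{\ell^k}$. Compute
that stage, keeping two relations and a counter of $\ell^k+1$ bits. Use
it if it is a fixed point, and use $\emptyset$ otherwise. This takes
polynomial space.

Conversely, by Lemma~\ref{models}, a class in $\pls$ is decided by an
oracle machine $M$ in polynomial space. For a suitable $k\geq2$ and all
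sufficiently large $\ell$, encode each configuration within the space
bound as a string of length $\ell^k$. The string begins with $1$, lists
the state, head positions and tape contents with padding, and ends with a
bit that is $1$ exactly for accepting halting configurations.

Consider the algorithm that maps $\emptyset$ to the initial
configuration, maps a non-halting configuration to its successor if that
is within the space bound, and otherwise returns its input. It takes
polynomial time and at most one question. Let $\gamma$ be the formula
given by Lemma~\ref{one}. The stages $S^1,S^2,\dots$ of $\gamma$ are the
successive configurations of $M$ on $\mA$, and they stay constant once
$M$ halts. Hence $[\mathrm{PFP}_{\bar\tty,X}\,\gamma]\,\last$ defines
the class on all sufficiently large structures, which suffices by
Section~\ref{asking}.
\end{proof}

\section{Discussion}

The proofs also give a normal form. Translating a sentence of either
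logic into a machine and back yields an equivalent sentence that refers
to sort $\mathbf v$ only through the formulae $\ask_i$. In particular,
the order on that sort occurs only in atoms
$x_0\leq f(x_1,\dots,x_e)$. For vocabularies without constants and
functions it does not occur at all, which recovers Theorem~4
of~\cite{journal} without a separate translation.

Our questions still name elements by their positions in the order. The
argument therefore leaves open the problem, raised in~\cite{journal}, of
characterizing the order-invariant queries in $\plt$.

\appendix

\section{Proof of Fact~\ref{iv}}

This is the textbook argument; compare~\cite{ef}. Take a polynomial-time
machine for $F$ with a single two-way infinite tape. The input occupies
cells $0,\dots,\ell^k-1$ and the head starts on cell $-1$. We may assume
that the machine replaces the input by the output, returns to cell $-1$,
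and then idles forever. Choose $d>k$ such that, for large $\ell$, the
number $\ell^d$ exceeds both the running time and the length of the tape
segment that is used. Closing the tape into a cycle of $\ell^d$ cells
does not alter the run. We can thus name times and cells by tuples
$\bar\ttt,\bar\ttp\in\Num^d$, taking $\bar\ttp\pm1$ modulo $\ell^d$.

Regard the state as part of the content of the scanned cell. Number the
possible contents $0,\dots,g-1$, with $0$ and $1$ standing for the two
unscanned bits, and assume $\ell\geq g$. The next content of a cell is a
fixed function $\delta(a,b,c)$ of the contents of its left neighbour,
itself and its right neighbour. (Define $\delta$ arbitrarily on triples
that cannot occur.) The initial content $\tts$ of cell $\bar\ttp$ is
given by a first-order formula $\init(X,\bar\ttp,\tts)$. It is the truth
value of $X(\bar\tty)$ if $\bar\ttp=(\bar0,\bar\tty)$, a blank with the
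initial state if $\bar\ttp=\last$, and a blank otherwise. Let
$\theta(T,\bar\ttt,\bar\ttp,\tts)$ be
\begin{multline*}
\bigl(\bar\ttt=0\wedge\init(X,\bar\ttp,\tts)\bigr)\;\vee
\bigvee_{a,b,c<g}\bigl(\bar\ttt>0\wedge\tts=\delta(a,b,c)\wedge{}\\
T(\bar\ttt-1,\bar\ttp-1,a)\wedge T(\bar\ttt-1,\bar\ttp,b)\wedge
T(\bar\ttt-1,\bar\ttp+1,c)\bigr).
\end{multline*}
By induction on $j$, inflationary stage $j$ of $\theta$ consists exactly
of the tuples $(\bar\ttt,\bar\ttp,\tts)$ such that $\bar\ttt<j$ and cell
$\bar\ttp$ has content $\tts$ at time $\bar\ttt$. At time $\last$ the
output is in place, so we can take
\[
\varphi_F(X,\bar\tty):=
[\mathrm{IFP}_{\bar\ttt\,\bar\ttp\,\tts,\,T}\;\theta]
\bigl(\last,(\bar0,\bar\tty),1\bigr).
\]
This proves Fact~\ref{iv}.\qed

\end{document}
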